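# Deformations of the critical set in topologically equisingular families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a $1$-dimensional critical set can vary in a topologically equisingular family of holomorphic germs, when two additional variables are allowed. Every topologically trivial deformation of a curve occurs, with any prescribed transversal singularities. This solves, in stable form, a problem of Fernández de Bobadilla. We prove a realisation theorem of the same kind for critical sets of any dimension. As a consequence, any finitely many isolated singularities with the same normalisation are the critical sets of topologically right-equivalent functions. Finally, we show that for $1$-dimensional critical sets the Lê number criterion for equisingularity becomes necessary as well as sufficient after adding one square.

## 1. Introduction

This paper studies how much of the analytic structure of a critical set is retained by the topology of the function.

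Let $T=(\mathbb C^d,0)$. A *family* is a holomorphic germ $f:(\mathbb C^N\times T,0)\to\mathbb C$ with $f_t(O)=0$ for all $t$. It is *topologically $R$-equisingular* if there are germs of homeomorphisms $\varphi_t$ of $(\mathbb C^N,O)$, defined on a common neighbourhood and continuous in $t$, such that $\varphi_0=\mathrm{Id}$ and $f_t\circ\varphi_t=f_0$.

Suppose that the critical sets $\Sigma_t$ are curves. Fernández de Bobadilla [FB] calls the family *equisingular at the critical set* if, roughly, the $\Sigma_t$ form a topologically trivial family and the transversal Milnor number is constant along each branch outside the origin. For $N\ge5$ he proves that this implies topological $R$-equisingularity, and that it holds whenever the Lê numbers are constant in some coordinate system.

The curves $\Sigma_t$ need not have constant multiplicity. Fernández de Bobadilla and Gaffney [FG] showed this using Henry's family of complete intersection curves. In [FB, Section 9] there is an example whose critical curve is $(s^3,s^4,ts)$, singular for $t=0$ and smooth otherwise. Both examples are weighted homogeneous. The introduction of [FB] suggests that the deformation of the critical set is subject only to topological restrictions. The Problem closing that paper asks for families of functions whose critical sets are non-equimultiple families of parametrised curves, with prescribed transversal Milnor numbers.

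We prove that all such deformations occur. A *family of parametrisations* $\nu_t:Y\to\mathbb C^n$ is a holomorphic family of finite maps from a fixed multigerm which are embeddings outside the base points (Definition 1).

**Theorem A.** (See Theorem 5.) *Let $\nu_t$ be a family of parametrisations of curves in $\mathbb C^n$ with $r$ branches. Let $N\geq n+2$, and let $h_1,\dots,h_r$ be germs in $N-1$ variables with an isolated critical point. There is a topologically $R$-equisingular family $f_t$ on $\mathbb C^N$ whose critical set is the image of $\nu_t$, and whose transversal singularity along the $j$-th branch is $\{h_j=0\}$.*

Conversely, the critical set of a one-parameter family which is equisingular at the critical set is always the image of a family of parametrisations (Proposition 4). So Theorem A describes all the deformations that can occur, up to adding two variables.

The same phenomenon holds in every dimension.

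**Theorem B.** (See Theorem 8.) *Let $Y$ be any reduced analytic multigerm of positive dimension, and let $\nu_t:Y\to\mathbb C^n$ be a family of parametrisations. For some $N\ge n$ there is a topologically $R$-equisingular family on $\mathbb C^N$ whose critical sets are the images of the $\nu_t$.*

**Corollary C.** (See Corollary 9.) *Let $X_1,\dots,X_l$ be reduced germs of positive dimension which are normal outside the origin and have isomorphic normalisations. Then they are the critical sets of $l$ members of one topologically $R$-equisingular family. This applies to any finite set of curve singularities with the same number of branches.*

Thus the generic first Lê number can take any finite set of positive values within one topological type. For non-generic coordinates the situation is the opposite one: the criterion of [FB] has a converse.

**Theorem D.** (See Theorem 11.) *A one-parameter family $f_t(x)$ in $n\geq5$ variables, with $1$-dimensional critical sets, is equisingular at the critical set if and only if the Lê numbers of $f_t(x)+w^2$ are defined and constant in some coordinate system of the form $(w+A(x,t),x)$.*

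The proofs rest on one observation. A new variable $w$ can be replaced by $w+P(x,t)$, so every function in the conductor of $\nu$ becomes the restriction of a coordinate. We choose these functions independent of $t$ and give them large weights. The old coordinates, which carry the whole deformation, get weight $1$. After a weighted blow-up the deformation is locally a product. Trivialising functions by means of weights is a classical method [DG], [FP], and the example in [FB] is of this kind. What is new is that any family of parametrisations can be brought within its reach.

Our results have two limitations. They use additional variables, and we do not know whether this can be avoided. They also give no information on Zariski's multiplicity question, which was the motivation for the Problem in [FB].

Section 2 treats families of parametrisations. Theorem A is proved in Section 3, Theorem B and Corollary C in Section 4, and Theorem D in Section 5.

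## 2. Families of parametrisations

**Notation.** Let $Y$ be a reduced analytic multigerm at a finite set $B$, of positive dimension at each point of $B$. Let $\mathfrak n\subset\mathcal O_{Y,B}$ be the ideal of $B$. Critical sets always carry their reduced structure. We identify $\mathbb C^n$ with $\mathbb C^n\times\{0\}\subset\mathbb C^N$.

**Definition 1.** A *family of parametrisations* is a holomorphic map $\nu:Y\times T\to\mathbb C^n$ such that, for suitable representatives:

1. $\nu^{-1}(O)=B\times T$;
2. the map $(\nu,t):Y\times T\to\mathbb C^n\times T$ is finite, and is an embedding on $(Y\setminus B)\times T$.

We write $\Sigma_t=\nu_t(Y)$. For curves we take $Y$ to be $r$ copies of $(\mathbb C,0)$, and write $\nu_j(s,t)$ for the $j$-th branch.

No flatness is assumed, and the multiplicity of $\Sigma_t$ may vary.

**Lemma 2.** *For all sufficiently large $k$, every element of $\mathfrak n^k\mathcal O_{Y\times T}$ has the form $P(\nu,t)$, with $P\in\mathbb C\{x,t\}$ and $P(O,t)=0$.*

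*Proof.* The cokernel of $\mathcal O_{\mathbb C^n\times T}\to(\nu,t)_*\mathcal O_{Y\times T}$ is coherent and supported on $\{O\}\times T$. By the Nullstellensatz it is annihilated by a power of the ideal $(x)$. The components of $\nu$ have zero set $B\times T$, so the ideal they generate contains a power of $\mathfrak n$. This gives the existence of $P$. Restricting to $B\times T$ gives $P(O,t)=0$. ∎

**Lemma 3.** *Let $k$ be as in Lemma 2, and let $p=(p_1,\dots,p_q)$ have components in $\mathfrak n^k$. There is a change of coordinates of $(\mathbb C^{n+q},O)$, holomorphic in $t$, which takes $\Sigma_t\times\{0\}$ to the image of $(\nu_t,p)$.*

*Proof.* Write $p=P(\nu,t)$, and take $(x,w)\mapsto(x,w+P(x,t))$. ∎

It is therefore enough to prove Theorems A and B for $(\nu_t,p)$, with $p$ chosen as we please.

Now let $f$ be a one-parameter family with $1$-dimensional critical sets, and put $\Sigma=\bigcup_t\Sigma_t\times\{t\}$. Equisingularity at the critical set [FB, Section 4] means the following, in a small ball and for small $t$:

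- $\Sigma\setminus(\{O\}\times T)$ is smooth and submersive over $T$;
- $\Sigma_t$ is a union of $r$ topological discs meeting only at $O$, with $r$ independent of $t$;
- the transversal Milnor number is constant on each connected component of $\Sigma\setminus(\{O\}\times T)$.

The next statement is essentially known; see [BG], [FSS] and [Gr, Section 9].

**Proposition 4.** *The family $f$ is equisingular at the critical set if and only if $\Sigma$ is the image of a family of parametrisations $\nu_1,\dots,\nu_r$ and the transversal Milnor number is constant on the image of $\{s\neq0\}$ under each $(\nu_j,t)$.*

*Proof.* The condition is sufficient because the preimage of a small ball under $\nu_j(\cdot,t)$ is a disc for $t=0$, and hence, by transversality, for small $t$.

Conversely, let $\overline\Sigma$ be the normalisation of an irreducible component of $\Sigma$. A normal surface is Cohen–Macaulay, so $t:\overline\Sigma\to T$ is a flat family of reduced curves. Each fibre is a topological disc with exactly one point over $O$, and the fibres over small $t\neq0$ are smooth.

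By [BG], the Milnor number of a reduced curve germ equals the first Betti number of any of its smoothings, and it vanishes only for a smooth germ. Hence the special fibre is smooth and $t$ is a submersion on $\overline\Sigma$. The preimage of $\{O\}\times T$ meets each fibre in one point, so it is a holomorphic section. We choose coordinates $(s,t)$ in which this section is $s=0$. ∎

## 3. The case of curves

**Theorem 5.** *Under the hypotheses of Theorem A there is a family $f$ on $\mathbb C^N$ with the following properties.*

1. *The critical set of $f_t$ is $\Sigma_t$.*
2. *At every point of the $j$-th branch outside the origin there are local coordinates $(\sigma,z,t)$, with $\sigma\neq0$, in which $f=\sigma^Dh_j(z)$. Here $D$ is a fixed positive integer.*
3. *The family is topologically $R$-equisingular, by a trivialisation which is a diffeomorphism outside $\{O\}\times T$.*

By (1), (2) and Proposition 4, for $d=1$ the family is also equisingular at the critical set. The proof occupies the rest of this section. It does not use the $h$-cobordism theorem, so there is no restriction on the dimension.

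Adding zero components to $\nu$, we may assume $N=n+2$. By finite determinacy we may assume that the $h_j$ are polynomials. Fix $k\ge2$ as in Lemma 2, and nonzero constants $c_j$ whose $k$-th powers are distinct. By Lemma 3 we may replace the $j$-th branch by
$$(u,v,x)=\bigl(s^k,\;c_js^{k+1},\;\nu_j(s,t)\bigr).$$

We give $u,v,x_i,t$ the weights $k,k+1,1,0$. Degrees and orders refer to these weights, and $\lambda\cdot P$ denotes the corresponding action of $\mathbb C^*$ on $\mathbb C^N$. Put
$$P_j=\Bigl(1,\;c_j,\;\frac{\partial\nu_j}{\partial s}(0,0)\Bigr),\qquad \mathcal O_j=\mathbb C^*\cdot P_j .$$

### 3.1. Equations

The polynomial $q_j=v^k-c_j^ku^{k+1}$ vanishes on the $j$-th branch. On every other branch it restricts to a nonzero multiple of $s^{k(k+1)}$.

Every integer $\geq k(k-1)$ is the degree of a monomial in $u,v$. Multiplying $\prod_{l\ne j}q_l$ by such monomials, we find $M$ with the following property. For every $a\geq M$ there is a weighted homogeneous polynomial $E_{a,j}(u,v)$ of degree $a$ which restricts to $s^a$ on the $j$-th branch and to $0$ on the others.

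An element of $s^a\mathbb C\{s,t\}$ can be written as $\sum_{i<k}s^{a+i}\psi_i(s^k,t)$. Using the series $\sum_iE_{a+i,j}\,\psi_i(u,t)$ we obtain:

> $(*)$ If $a\geq M$, any $r$ elements of $s^a\mathbb C\{s,t\}$ are the restrictions to the $r$ branches of one germ $X(u,v,t)$ of order $\geq a$.

For $a=M,M+1$, let $X_{i,a}$ be given by $(*)$ with the same restrictions to the branches as $x_i^a$. Let $\mathcal G$ consist of the germs
$$\prod_jq_j,\qquad x_i^M-X_{i,M},\qquad x_i^{M+1}-X_{i,M+1}\qquad(1\le i\le n).$$
They vanish on all the branches. Their orders $\delta_G$ are $rk(k+1)$, $M$ and $M+1$ respectively. Let $G^0$ be the part of degree $\delta_G$ of $G|_{t=0}$.

The common zero set of the $G^0$ is $\{O\}\cup\bigcup_j\mathcal O_j$. Indeed, at a common zero with $u=v=0$ we have $x=0$. At any other common zero, $(u,v)=(s^k,c_js^{k+1})$ for some $j$ and some $s\neq0$. Then $x_i$ and $s\,\partial_s\nu_{j,i}(0,0)$ have the same $M$-th and $(M+1)$-th powers, so they are equal.

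Consider the *$j$-th chart*
$$(s,\eta,\xi)\longmapsto s\cdot(1,\eta,\xi)=(s^k,\,s^{k+1}\eta,\,s\xi),$$
near the point where $s=0$, $t=0$ and $(1,\eta,\xi)=P_j$. The $j$-th branch lifts to the smooth submanifold $\eta=c_j$, $\xi=\nu_j(s,t)/s$. A germ of order $\geq a$ pulls back to $s^a$ times a holomorphic function.

Fix $j$. By $(*)$, choose $X_i$ of order $\geq M+1$ with the same restrictions to the branches as $E_{M,j}\,x_i$. Fix a large multiple $K$ of $k$. Multiplying
$$q_j,\quad E_{M,j}\,x_1-X_1,\quad\dots,\quad E_{M,j}\,x_n-X_n$$
by monomials in $u,v$ of degrees $K-k(k+1)$ and $K-M-1$ respectively, we obtain germs $Z_{j,0},\dots,Z_{j,n}$ of order $\geq K$.

In the $j$-th chart write $Z_{j,i}=s^Kz_i$. The functions $z_i$ vanish on the lifted branch. Their Jacobian matrix with respect to $(\eta,\xi)$ is triangular with nonzero diagonal, since $c_j\ne0$ and $E_{M,j}(1,c_j)=1$. Hence $(s,z,t)$ are coordinates in this chart, and the lifted branch is $z=0$.

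Choose $e\geq\max_j\{\deg h_j,\ 2\mu(h_j)+1\}$, where $\deg$ is the ordinary degree, and put $U=u^{K/k}$. Let $D$ be a large common multiple of $k$ and the $\delta_G$. Define
$$H_j=u^b\Bigl(\prod_{l\neq j}q_l\Bigr)^{e}\,U^e\,h_j\!\left(\frac{Z_{j,0}}U,\dots,\frac{Z_{j,n}}U\right),$$
where $kb=D-e(r-1)k(k+1)-eK$. This is a holomorphic germ of order $\geq D$. We may assume $D/\delta_G\geq e$ for every $G$. Our family is
$$f=\sum_jH_j+\sum_{G\in\mathcal G}a_G\,G^{D/\delta_G},$$
for generic constants $a_G$.

Let $F$ be the part of degree $D$ of $f_0$. Outside $\{O\}\cup\bigcup\mathcal O_j$ some $G^0$ is nonzero, so the equation $F=0$ defines there a smooth hypersurface in the space of points and coefficients $a_G$. By Sard's theorem, for generic $a_G$:

> $(**)$ $dF\neq0$ at every zero of $F$ outside $\{O\}\cup\bigcup_j\mathcal O_j$.

### 3.2. Normal forms

On each orbit in $\mathbb C^N\setminus\{O\}$ choose a point $P$ and a germ $L$ of affine hyperplane through $P$ transverse to the orbit. For $\mathcal O_j$ take $P=P_j$ and $L=\{u=1\}$. Let
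$$\psi:\mathbb C\times L\to\mathbb C^N,\qquad\psi(\lambda,\ell)=\lambda\cdot\ell .$$

**Lemma 6.** *Near $(0,P,0)\in\mathbb C\times L\times T$ there are coordinates $(\sigma,z,t)$, with $\sigma/\lambda$ a unit, in which $f\circ\psi$ is one of*
$$\sigma^D,\qquad\sigma^Dz_0,\qquad\sigma^Dh_j(z).$$
*The third form occurs exactly for $P=P_j$, and then $z=0$ is the lifted $j$-th branch.*

*Proof.* Write $f\circ\psi=\lambda^D\widetilde F$, so that $\widetilde F(0,\cdot,0)=F|_L$. If $F(P)\neq0$, put $\sigma=\lambda\widetilde F^{1/D}$.

Suppose that $F(P)=0$ and $P$ is not one of the $P_j$. Then $dF(P)\ne0$ by $(**)$, and $dF(P)$ vanishes on the tangent line of the orbit. So $F|_L$ is a submersion at $P$, and we take $\sigma=\lambda$ and $z_0=\widetilde F$.

Let $P=P_j$, so that $\psi$ is the $j$-th chart. There $H_j=s^D\varepsilon\,h_j(z)$ with $\varepsilon$ a unit. For $l\neq j$ the germ $H_l$ is divisible by $q_j^e$, so it lies in $s^D(z)^e$. The same holds for each $G^{D/\delta_G}$. Therefore
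$$f\circ\psi=s^D\varepsilon\,\bigl(h_j(z)+R\bigr),\qquad R\in(z)^e .$$

Let $J$ be the Jacobian ideal of $h_j$. Since $(z)^{\mu(h_j)}\subset J$, we have $R\in(z)J^2\,\mathbb C\{s,z,t\}$. By Tougeron's implicit function theorem [To], there is $\zeta$, with components in $(z)J\,\mathbb C\{s,z,t\}$, such that
$$h_j(z+\zeta)=h_j(z)+R.$$
The components of $\zeta$ lie in $(z)^2$. We take $z+\zeta$ and $\sigma=s\varepsilon^{1/D}$ as the new coordinates. ∎

### 3.3. The trivialisation

Let $\mathbb S$ be the unit sphere of $\mathbb C^N$, and consider
$$\beta:\mathcal M=[0,\infty)\times\mathbb S\to\mathbb C^N,\qquad\beta(\rho,\theta)=\rho\cdot\theta .$$
This map is proper. It collapses $\partial\mathcal M$ to $O$ and is a diffeomorphism elsewhere.

The action map $\mathbb C^*\times L\to\mathbb C^N$ is a local biholomorphism. Consequently, writing $\lambda$ in polar coordinates turns the maps $\psi$ into smooth charts of $\mathcal M$. Finitely many of these charts cover the compact set $\partial\mathcal M$.

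For $\sigma\neq0$, the first two normal forms of Lemma 6 have no critical points, and the third is critical exactly on $z=0$. This proves (1) and (2); the origin is critical because the critical set is closed.

In each chart, the coordinate fields $\partial/\partial t_i$ of Lemma 6 annihilate $f\circ\psi$ and are tangent to $\lambda=0$. A holomorphic vector field tangent to $\lambda=0$ lifts to a smooth field in polar coordinates, tangent to the boundary.

Using a partition of unity, we thus lift each real coordinate field of $T$ to a smooth field near $\partial\mathcal M\times\{0\}$ in $\mathcal M\times T$. These lifts annihilate $f\circ\beta$ and are tangent to $\partial\mathcal M\times T$. Composing their flows gives a diffeomorphism over $T$ which trivialises $f\circ\beta$ and preserves the boundary. Since $\beta$ is proper, it descends to a homeomorphism. This proves (3) and completes the proof of Theorem 5. ∎

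## 4. Critical sets of arbitrary dimension

Now $Y$ is arbitrary. Choose generators $b_1,\dots,b_m$ of $\mathfrak n$, each of which vanishes identically near all but one point of $B$. Fix $k\ge2$ as in Lemma 2. By Lemma 3 we may add to $\nu$ new components:

- components $p$, equal to the monomials of degree $k$ in the $b_c$;
- components $p'$, equal to the monomials of degree $k+1$ in the $b_c$.

We use the same letters for the corresponding coordinates of $\mathbb C^N$. Let $\Sigma\subset\mathbb C^N\times T$ be the image of the enlarged family.

Give $x,p,p'$ the weights $1,k,k+1$, and put $\kappa=k(k+1)$. Let $\mathfrak c$ be the ideal generated by the monomials of weight at least $\kappa$. Let $\pi:\mathcal X\to\mathbb C^N$ be the blow-up of $\mathfrak c$, with exceptional Cartier divisor $E$. The support of $E$ is the compact set $\pi^{-1}(O)$. Denote by $\widetilde\Sigma\subset\mathcal X\times T$ the reduced strict transform of $\Sigma$.

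**Lemma 7.** *At each point of $E\times\{0\}$, the triple $(\mathcal X\times T,\,E\times T,\,\widetilde\Sigma)$ is locally analytically a product over $T$.*

*Proof.* Only points $Q\in\widetilde\Sigma$ need attention. Take a sequence in $(Y\setminus B)\times T$ whose image converges to $Q$. Passing to a subsequence, we may assume that $|b_a|\ge|b_c|$ for some fixed $a$ and all $c$. Along this sequence a coordinate of weight $w$ is $O(|b_a|^w)$.

Let $p_a$ be the coordinate corresponding to $b_a^k$, and let $p'_c$ be the one corresponding to $b_a^kb_c$. The estimate above shows that $p_a^{k+1}$ generates $\mathfrak c$ near $Q$. The functions
$$\gamma_c=\frac{p'_c}{p_a}=\frac{p'_c\,p_a^k}{p_a^{k+1}},\qquad\omega=\frac{(p'_a)^k}{p_a^{k+1}}$$
are holomorphic near $Q$, because their numerators on the right lie in $\mathfrak c$. On $\widetilde\Sigma\setminus(E\times T)$ we have $\gamma_c=b_c$ and $\omega=1$. So $\omega$ is a unit.

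Put $\sigma=\gamma_a$. Then $\sigma^k=\omega p_a$. Up to units, therefore, $p_a=\sigma^k$ and $p_a'=\sigma^{k+1}$, and $\mathfrak c=(\sigma^\kappa)$.

Every coordinate of weight $w$ is divisible by $\sigma^w$. Indeed, $\kappa-w\geq k(k-1)$, so some monomial in $p_a,p_a'$ has weight $\kappa-w$, and its product with the coordinate lies in $\mathfrak c$. In particular $\gamma_c\in(\sigma)$ for all $c$.

Work near the point of $B$ at which $b_a$ is supported. Since $\nu$ vanishes on $B\times T$, we can write
$$\frac{\partial\nu_i}{\partial t_l}=\sum_cb_c\,\theta_{ilc}(b,t)$$
with convergent series $\theta_{ilc}$. Define
$$\xi_l=\frac{\partial}{\partial t_l}+\sum_i\Bigl(\sum_c\gamma_c\,\theta_{ilc}(\gamma,t)\Bigr)\frac{\partial}{\partial x_i}.$$

This vector field annihilates $p$, $p'$ and $\sigma$, and the coefficients of the $\partial/\partial x_i$ lie in $(\sigma)$. If $g$ is a monomial of weight $\geq\kappa$, then $\partial g/\partial x_i\in(\sigma^{\kappa-1})$. Hence $\xi_l(g/p_a^{k+1})$ is holomorphic. These quotients, together with the coordinates, generate the local analytic algebra of $\mathcal X\times T$ at $Q$. So $\xi_l$ is a holomorphic vector field near $Q$.

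It preserves $E\times T$. Along $\widetilde\Sigma\setminus(E\times T)$ it is the image of the field $\partial/\partial t_l$ on $Y\times T$, so it also preserves $\widetilde\Sigma$. Composing the flows of $\xi_1,\dots,\xi_d$ gives the product structure. ∎

We shall use three standard facts.

**(S1)** A reduced complex space, with finitely many closed analytic subsets, has a canonical Whitney stratification compatible with them. Its formation is local and commutes with products by manifolds [Te, Chapter VI].

**(S2)** If the zero set of a holomorphic function $f$ is a union of strata of a complex Whitney stratification, then Thom's condition $a_f$ holds along this zero set [BMM, Theorem 4.2.1].

**(S3)** A controlled vector field on the target of a Thom map lifts to a controlled stratified vector field on the source, and the lift has a continuous local flow [Mat, Sections 10–11].

**Theorem 8.** *There is a topologically $R$-equisingular family $f$ on $\mathbb C^N$ such that the critical set of $f_t$ is $\Sigma_t$.*

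*Proof.* **Step 1: the linear system.** Let $\mathcal I$ be the ideal of $\widetilde\Sigma$. The divisor $-E$ is $\pi$-ample. So, for large $D$, the ideal $\mathcal J=\mathcal I\cdot\mathcal O(-DE)$ is generated near $E\times\{0\}$ by finitely many functions $g_1,\dots,g_h$. Since $\mathbb C^N\times T$ is normal, they descend to holomorphic germs on it, whose common zero set is $\Sigma$.

Let $A$ be the space of $h\times h$ matrices, and define on $\mathcal X\times T\times A$
$$\mathcal F=\sum_{i,j}a_{ij}\,g_ig_j .$$

In the product coordinates of Lemma 7, the ideal $\mathcal J$ is generated by the restrictions $g_i^0$ of the $g_i$ to $t=0$. Moreover $\mathcal J\cap(t)=(t)\mathcal J$. Hence $g=\Gamma g^0$ for a holomorphic matrix $\Gamma$ which is the identity at $t=0$. After the change of variable $a\mapsto\Gamma^{\mathsf T}a\Gamma$, the function $\mathcal F$ is independent of $t$.

**Step 2: choice of coefficients.** Let $\mathcal S$ be the canonical Whitney stratification compatible with $\mathcal F^{-1}(0)$ and $E\times T\times A$. By Step 1 and (S1), near each point of $E\times\{0\}\times A$ it is a product over $T$.

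By Sard's theorem, choose $a_0\in A$ which is a regular value of the projection to $A$ on every stratum of the slice $t=0$. Then $(t,a)$ is a submersion on the strata of $\mathcal S$ at all points of $E\times\{0\}\times\{a_0\}$. By Whitney's condition (a), the same holds in a neighbourhood of this compact set.

Put $f=\mathcal F|_{a=a_0}$. The slice $a=a_0$ inherits a Whitney stratification, compatible with $f^{-1}(0)$ and $E\times T$, on whose strata $t$ is a submersion.

**Step 3: the critical set.** Since $f\in(g_1,\dots,g_h)^2$, every point of $\Sigma_t$ is critical for $f_t$.

Outside $\Sigma$ some $g_i$ is nonzero. There $\mathcal F$ is a submersion, and $\mathcal F^{-1}(0)$ is locally a single stratum. As $(t,a)$ is a submersion on this stratum, $df_t\neq0$ on $f_t^{-1}(0)\setminus\Sigma_t$.

Outside $f^{-1}(0)$ and close to $E\times\{0\}$ we have $df\ne0$. By (S2), every limit of the spaces $\ker df$ at a point of $E\times\{0\}$ contains the tangent space to the stratum through that point, and so projects onto the tangent space of $T$. Hence $(f,t)$ is a submersion outside $f^{-1}(0)$, near $E\times\{0\}$. Thus the critical set of $f_t$ is exactly $\Sigma_t$.

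**Step 4: the trivialisation.** Stratify $\mathbb C\times T$ by $\{0\}\times T$ and its complement. The map $(f,t)$ is a Thom map. For two strata inside $f^{-1}(0)$ this follows from Whitney's condition (a) and the submersivity of $t$. For the open stratum it follows in the same way from (S2).

By (S3), the real coordinate fields of $T$, regarded as constant fields on $\mathbb C\times T$, lift to controlled fields. Their flows are defined for a short time near the compact set $E\times\{0\}$. Composing them gives a homeomorphism over $T$ which trivialises $f$ and preserves $E\times T$. The map $\pi$ is proper and only collapses $E$ to a point, so this homeomorphism descends to $\mathbb C^N\times T$. ∎

Together with Lemma 3, this proves Theorem B.

**Corollary 9.** *Let $X_1,\dots,X_l$ be reduced germs of positive dimension, normal outside the origin, with the same normalisation $Y$. There is a topologically $R$-equisingular family containing members $f_1,\dots,f_l$ such that the critical set of $f_i$ is isomorphic to $X_i$.*

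*If the $X_i$ are curves, any transversal singularities, in sufficiently many variables, can be prescribed along their branches.*

*Proof.* Let $\nu^{(i)}:Y\to X_i$ be the normalisations, with each $X_i$ embedded in an affine space. Choose $k$ so that Lemma 2 holds for all of them, and let $p,p'$ be the monomials used above.

The map $(p,p')$ embeds $Y\setminus B$, because $b_c=p_c'/p_a$ wherever $b_a\ne0$. Hence
$$\nu_t=\bigl(p,\;p',\;t_1\nu^{(1)},\dots,t_l\nu^{(l)}\bigr),\qquad t\in(\mathbb C^l,0),$$
is a family of parametrisations.

Suppose that $t_i\neq0$ and the other parameters vanish. Since $p$ and $p'$ are holomorphic functions on $X_i$, the image of $\nu_t$ is a graph over $X_i$. Now apply Theorem B, or Theorem A in the case of curves. ∎

**Example 10.** Take for $X_i$ the branch $(s^{m_i},s^{m_i+1})$, with transversal Milnor number $\mu$. The generic first Lê numbers of the topologically right-equivalent germs $f_i$ are then $m_1\mu,\dots,m_l\mu$, where the $m_i$ are arbitrary positive integers. Compare [FG, Question 1.7].

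For an example in dimension two, take $Y=(\mathbb C^2,0)$ and
$$\nu_t=\bigl(s_1^2,\,s_1s_2,\,s_2^2,\,s_1^3,\,s_1^2s_2,\,s_1s_2^2,\,s_2^3,\,ts_1,\,ts_2\bigr).$$
We obtain a topologically $R$-equisingular family whose critical set is a smooth surface for $t\neq0$. For $t=0$ it has multiplicity $4$ and is not Cohen–Macaulay.

## 5. Families with constant Lê numbers

We recall the following from [Mas, Chapters 1–3]. Let $g$ be a germ in $N$ variables whose critical set is a curve with branches $C_j$ and transversal Milnor numbers $\mu_j$. Suppose that $g|_{z_1=0}$ has an isolated critical point. Then the Lê numbers of $g$ in coordinates $(z_1,\dots,z_N)$ are defined, and
$$\lambda^1=\sum_j\mu_j\,\bigl(C_j\cdot\{z_1=0\}\bigr),\qquad\widetilde\chi(F_g)=(-1)^{N-1}(\lambda^0-\lambda^1),\tag{1}$$
where $F_g$ is the Milnor fibre.

**Theorem 11.** *Let $f$ be a one-parameter family on $\mathbb C^n$, $n\geq5$, with $1$-dimensional critical sets, and put $g_t=f_t(x)+w^2$. The following are equivalent.*

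1. *The family $f$ is equisingular at the critical set.*
2. *There is a holomorphic germ $A(x,t)$, with $A(O,t)=0$, such that the Lê numbers of $g_t$ in the coordinates $(w+A(x,t),x_1,\dots,x_n)$ are defined and independent of $t$.*

*Proof.* By Proposition 4, equisingularity at the critical set is unaffected by adding a square, or by a change of coordinates depending holomorphically on $t$. So (2) implies (1) by [FB, Theorem B], which states that a family with constant Lê numbers is equisingular at the critical set.

Assume (1). Let $\nu_j$ be the parametrisations given by Proposition 4. By Lemma 2 there is $P(x,t)$ with $P(\nu_j(s,t),t)=s^k$ for every $j$. Put $A=cP$ and $z_1=w+A$, where $c\neq0$ is generic.

We claim that $g_0|_{z_1=0}=f_0+c^2P_0^2$ has an isolated critical point. Near the origin its critical points lie in its zero set. At such a point with $P_0\neq0$, the function $f_0/P_0^2$ would have $-c^2$ as a critical value. Sard's theorem excludes this for generic $c$. At such a point with $P_0=0$ we have $df_0=0$, and $\Sigma_0\cap\{P_0=0\}=\{O\}$. This proves the claim.

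By semicontinuity, $g_t|_{z_1=0}$ has an isolated critical point for all small $t$. So the Lê numbers are defined.

The function $z_1$ restricts to $cs^k$ on each branch of the critical set. By (1), $\lambda^1=k\sum_j\mu_j$ is therefore independent of $t$. By [FB, Theorem A], the Milnor fibres of a family which is equisingular at the critical set are diffeomorphic. The second formula in (1) now shows that $\lambda^0$ is independent of $t$ as well. ∎

The additional variables enter only through Lemma 3 and through the choice of $z_1$ above. We end with the question they leave open.

**Problem 12.** Is every family of parametrisations of curves in $\mathbb C^n$, $n\geq3$, the family of critical sets of a topologically $R$-equisingular family on $\mathbb C^n$ itself?

## References

[BMM] J. Briançon, P. Maisonobe, M. Merle, *Localisation de systèmes différentiels, stratifications de Whitney et condition de Thom*, Invent. Math. 117 (1994).

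[BG] R.-O. Buchweitz, G.-M. Greuel, *The Milnor number and deformations of complex curve singularities*, Invent. Math. 58 (1980).

[DG] J. Damon, T. Gaffney, *Topological triviality of deformations of functions and Newton filtrations*, Invent. Math. 72 (1983).

[FB] J. Fernández de Bobadilla, *Topological equisingularity of function germs with 1-dimensional critical set*, arXiv:math/0603508.

[FG] J. Fernández de Bobadilla, T. Gaffney, *The Lê numbers of the square of a function and their applications*, arXiv:math/0508151.

[FSS] J. Fernández de Bobadilla, J. Snoussi, M. Spivakovsky, *Equisingularity in one parameter families of generically reduced curves*, arXiv:1405.6760.

[FP] T. Fukui, L. Paunescu, *Modified analytic trivialization for weighted homogeneous function-germs*, J. Math. Soc. Japan 52 (2000).

[Gr] G.-M. Greuel, *Equisingular and equinormalizable deformations of isolated non-normal singularities*, arXiv:1702.05505.

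[Mas] D. B. Massey, *Lê cycles and hypersurface singularities*, Lecture Notes in Math. 1615, Springer, 1995.

[Mat] J. Mather, *Notes on topological stability*, Bull. Amer. Math. Soc. 49 (2012).

[Te] B. Teissier, *Variétés polaires II*, in Algebraic Geometry (La Rábida, 1981), Lecture Notes in Math. 961, Springer, 1982.

[To] J.-C. Tougeron, *Idéaux de fonctions différentiables*, Ergebnisse der Mathematik 71, Springer, 1972.
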